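# Reusable agents with rejection budgets: a 0.4467-competitive algorithm and the impossibility of 1/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sumita et al. (AAAI 2022) studied online task assignment with reusable agents who leave after a bounded number of rejections. For budgets at most $\Delta$ they proved the competitive ratio $\Delta/(3\Delta-1)$, which decreases to $1/3$, and an upper bound of $1/2$. We prove the ratio $0.4467$ for arbitrary budgets, and $1/2-O(\Delta^{-1/2})$ when all budgets are at least $\Delta$. For every budget, we determine the exact best guarantee relative to the underlying linear program. We also prove that $1/2$ is unattainable against the offline optimum for every finite budget $\Delta\ge2$. For $\Delta=2$, no online algorithm exceeds $88/177<0.4972$.

## 1. Introduction

### 1.1 The model

We use the model and benchmark of Sumita et al. [1]. A bipartite graph $(U,V;E)$ joins agents $U$ to task types $V$. Write $E_u$ and $E_v$ for the edges at $u$ and at $v$.

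At each time $t=1,\dots,T$, independently, at most one task arrives. It has type $v$ with known probability $p_{v,t}$. The algorithm immediately assigns it to at most $b_v$ available neighbours, where $b_v$ is a positive integer. An assignment along $e=(u,v)$ has one of two outcomes, independently of everything else.

* With probability $q_e$, agent $u$ accepts. The algorithm earns $w_e\ge0$. The agent is *busy* until she returns at time $t+C_e$, where $C_e\in\{1,\dots,T\}$ is drawn from a known distribution.
* With probability $1-q_e$, she rejects. On her $\Delta_u$-th rejection she leaves permanently.

The *budget* $\Delta_u$ belongs to $\{1,2,\dots\}\cup\{\infty\}$. An agent is *available* if she is not busy and has not left.

The benchmark $\mathrm{OPT}$ is the expected profit of the best algorithm that knows the arrival sequence in advance, but not the outcomes of assignments. An online algorithm is $c$-competitive if its expected profit is at least $c\cdot\mathrm{OPT}$ on every instance.

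### 1.2 Previous results

Without rejections and with $b_v=1$, Dickerson et al. [2] obtained the ratio $1/2-\varepsilon$. For the full model, Sumita et al. [1] proved:

* the ratio $1/2$ when all budgets are infinite;
* the ratio $\Delta/(3\Delta-1)$ when all budgets are at most $\Delta$;
* an upper bound of $1/2$, from the classical prophet-inequality example with one agent and all $q_e=1$.

To my knowledge, these are still the best bounds for this model. Other Bayesian results on reusable resources, such as [3, 4], concern resources that are not lost through rejections.

### 1.3 New results

Write $z^+=\max\{z,0\}$. For a parameter $\theta\ge0$, define functions on $\mathbb R$ by

$$
h_0(r)=r^+,\qquad h_j(r)=\int_0^\infty \mathrm e^{-s}\bigl(h_{j-1}(r-s)-\theta\bigr)^+\,ds\quad(j\ge1). \tag{1}
$$

For finite $\Delta$, let $\theta_\Delta$ be the unique $\theta\ge0$ with $h_{\Delta-1}(\Delta-1)=\theta$. Section 3 shows that this is well defined. Put

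$$
c_\Delta=\frac1{2+\theta_\Delta},\qquad c_\infty=\frac12 .
$$

Let $\mathrm{LP}\ge\mathrm{OPT}$ denote the value of the linear program in Section 2.

**Theorem 1 (guarantee).** A polynomial-time online algorithm earns at least $(\min_u c_{\Delta_u})\cdot\mathrm{LP}$ in expectation. The constants satisfy:

1. $c_1=1/2$, $c_2=0.4480\ldots$, and $\min_\Delta c_\Delta=c_3=0.4467\ldots$
2. $1/2-c_\Delta=\Theta(\Delta^{-1/2})$ as $\Delta\to\infty$. For every finite $\Delta$,
$$c_\Delta\ge \frac12-\frac1{4(\sqrt{\Delta+1}+\sqrt2)}.$$

In particular, the algorithm is $0.4467$-competitive for arbitrary budgets.

**Theorem 2 (tightness for the LP).** For every budget $\Delta$ and every $\delta>0$, there is an instance with one agent, of budget $\Delta$, on which every online algorithm earns less than $(c_\Delta+\delta)\,\mathrm{LP}$.

**Theorem 3 (one half is impossible).** For every finite $\Delta\ge2$, there is an instance with one agent, of budget $\Delta$, on which the optimal online algorithm earns strictly less than $\mathrm{OPT}/2$. For $\Delta=2$, no online algorithm has competitive ratio greater than $88/177$.

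Thus, when all agents have budget $\Delta$, the ratio $1/2$ is attainable if and only if $\Delta\in\{1,\infty\}$. The guarantees compare as follows.

| Common budget $\Delta$ | $2$ | $3$ | finite, $\ge4$ | $\Delta\to\infty$ |
|---|---|---|---|---|
| Sumita et al. [1] | $0.4$ | $0.375$ | $<0.364$ | $\to1/3$ |
| This paper | $0.4480$ | $0.4467$ | $>0.4468$ | $\to1/2$ |

**Methods and credit.** The algorithm is that of [1], which builds on Alaei, Hajiaghayi and Liaghat [5], with the LP budget constraint imposed at every time. The analysis is different. We compare the algorithm with a policy that keeps each proposed assignment with the same probability, as in [2]. That policy gives priority to histories with few rejections, following Alaei's conservative magician [6].

For non-reusable inventory, Jiang, Ma and Zhang [7] showed that the magician is optimal relative to the LP, with a Poisson worst case described by differential equations. Here a monotone recursion for the quantities $\mathbb E(N-j)^+$, where $N$ counts rejections, handles busy periods and rejections together. Theorem 2 uses the duality between contention resolution and ex-ante prophet inequalities of Lee and Singla [8]. The proofs below do not rely on the results of [2]–[8].

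## 2. The linear program and the algorithm

For variables $x_{e,t}$, define

$$
\ell_{u,t}=\sum_{s<t}\sum_{e\in E_u}x_{e,s}\,q_e\Pr[C_e>t-s],
\qquad
\rho_{u,t}=\sum_{s<t}\sum_{e\in E_u}x_{e,s}(1-q_e).
$$

The linear program maximizes $\sum_{e,t}q_ew_ex_{e,t}$ subject to the following constraints for all $u,v,t$:

$$
\ell_{u,t}+\sum_{e\in E_u}q_ex_{e,t}\le1, \tag{2}
$$

$$
\rho_{u,t}+\ell_{u,t}+\sum_{e\in E_u}x_{e,t}\le\Delta_u, \tag{3}
$$

$$
\sum_{e\in E_v}x_{e,t}\le b_vp_{v,t},\qquad 0\le x_{e,t}\le p_{v,t}\quad(e\in E_v). \tag{4}
$$

The program printed in [1] is the same, except that it lists (3) only for $t=T$. However, the proof of Theorem 2 in [1] uses $\rho_{u,t}+\ell_{u,t}\le\Delta_u$ at intermediate times too. The remark in Section 6 shows that this condition has to be imposed.

**Lemma 4.** $\mathrm{LP}\ge\mathrm{OPT}$.

*Proof.* Let $x_{e,t}$ be the probability that the optimal offline algorithm assigns along $e$ at time $t$. Then (4) holds.

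The outcome of an assignment is independent of the decision to make it. Hence the objective equals $\mathrm{OPT}$, the quantity $\ell_{u,t}$ is the probability that $u$ is busy at $t$, and $\rho_{u,t}$ is her expected number of rejections before $t$.

The events "$u$ is busy at $t$" and "$u$ is assigned at $t$" are disjoint, which gives (2). On either event she has rejected at most $\Delta_u-1$ times before $t$. Otherwise she has rejected at most $\Delta_u$ times. Taking expectations gives (3). ∎

**The algorithm.** First compute an optimal solution $x$.

*Proposals.* When type $v$ arrives at time $t$, place disjoint half-open intervals of lengths $x_{e,t}/p_{v,t}\le1$, for $e\in E_v$, inside $[0,b_v)$. This is possible by (4). Draw a fresh uniform $\xi\in[0,1)$, and *propose* each edge whose interval meets $\xi+\mathbb Z$.

At most $b_v$ edges are proposed. A fixed agent $u$ receives at most one proposal at time $t$. It is the edge $e\in E_u$ with probability $x_{e,t}$, independently of the past.

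*Decisions.* For each agent $u$, set $R_{t,j}=0$ if $t>T$ or $j=\Delta_u$. Otherwise define, backwards in time,

$$
Q_{e,t,j}=q_e\bigl(w_e+\mathbb E\,R_{t+C_e,j}\bigr)+(1-q_e)R_{t+1,j+1},
$$

$$
R_{t,j}=R_{t+1,j}+\sum_{e\in E_u}x_{e,t}\,(Q_{e,t,j}-R_{t+1,j})^+ .
$$

Only states with $j<t$ are needed, so the table has polynomial size. Suppose $e\in E_u$ is proposed at time $t$, and $u$ is available with $j$ past rejections. The algorithm assigns her if and only if $Q_{e,t,j}\ge R_{t+1,j}$.

These are the Bellman equations of the *single-agent problem*, in which one decides online which of $u$'s proposals to turn into assignments. Since proposals do not depend on the agents' states, we have:

> **(∗)** The algorithm earns from each agent at least as much as any randomized policy for her single-agent problem.

## 3. The functions $h_j$

**Lemma 5.** The functions in (1) have the following properties.

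1. Each $h_j$ vanishes on $(-\infty,0]$ and is nondecreasing, convex and $1$-Lipschitz.
2. For fixed $r$, the value $h_j(r)$ is nonincreasing and $j$-Lipschitz in $\theta$.
3. For $j\ge1$, the function $h_j$ is continuously differentiable, and
$$
h_j'=(h_{j-1}-\theta)^+-h_j=(h_{j-1}-h_j-\theta)^+. \tag{5}
$$

*Proof.* The properties in part 1 are preserved by the map $f\mapsto(f-\theta)^+$ and by averaging translates to the right. Part 2 follows from (1) by induction.

For part 3, differentiate $\mathrm e^rh_j(r)=\int_{-\infty}^r\mathrm e^s(h_{j-1}(s)-\theta)^+ds$ to get the first equality. The second follows from $h_j\ge0$, $h_j'\ge0$, and the identity $(a^+-b)^+=(a-b)^+$ for $b\ge0$. ∎

From now on, $k=\Delta-1$. By part 2, the map $\theta\mapsto h_k(k)-\theta$ is continuous and strictly decreasing. It is nonnegative at $0$ and tends to $-\infty$. So $\theta_\Delta$ is well defined, and

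$$
h_k(k)\le\theta\iff\theta\ge\theta_\Delta. \tag{6}
$$

For $\tau\in[0,1]$, define

$$
F_\tau(y,z)=z+\tau(y-z-\theta)^+=\max\{z,\ (1-\tau)z+\tau(y-\theta)\}.
$$

The second expression shows that $F_\tau$ is nondecreasing in both arguments. By (5) and convexity, for $j\ge1$,

$$
F_\tau\bigl(h_{j-1}(r),h_j(r)\bigr)=h_j(r)+\tau h_j'(r)\le h_j(r+\tau). \tag{7}
$$

## 4. The guarantee

**Lemma 6.** Let $x$ be feasible, and let agent $u$ have budget $\Delta$. Her single-agent problem has a policy that assigns along $e$ at time $t$ with probability exactly $c_\Delta x_{e,t}$, for every $e\in E_u$ and every $t$.

*Proof.* Drop the subscript $u$. Put $\theta=\theta_\Delta$, with $\theta=0$ if $\Delta=\infty$, and put $c=1/(2+\theta)$. Then $1-2c=c\theta$. Let $N_t$ be the number of rejections before time $t$.

**The policy.** Before seeing the proposal at time $t$, the policy decides whether the agent is *ready*. It assigns her exactly when she is ready and receives a proposal.

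The policy before time $t$ determines the numbers

$$
a_{t,j}=\Pr[\text{available at }t,\ N_t=j].
$$

Set

$$
m_{t,j}=\min\Bigl\{a_{t,j},\ \Bigl(c-\sum_{i<j}a_{t,i}\Bigr)^+\Bigr\}.
$$

An available agent with $N_t=j$ is declared ready with probability $m_{t,j}/a_{t,j}$, where $0/0=0$. If $\Pr[\text{available at }t]\ge c$, then

$$
\Pr[\text{ready at }t]=c,\qquad
\Pr[\text{ready at }t,\ N_t\ge j]=\Bigl(c-\sum_{i<j}a_{t,i}\Bigr)^+ . \tag{8}
$$

Readiness is independent of the current proposal. It therefore suffices to prove that $\Pr[\text{available at }t]\ge c$ for all $t$.

We use induction on $t$. If the claim holds before time $t$, then at each time $s<t$ the edge $e$ is used with probability $cx_{e,s}$. Together with (2), this gives

$$
\Pr[\text{busy at }s]=c\ell_s\le c,\qquad \mathbb EN_s=c\rho_s\qquad(s\le t). \tag{9}
$$

If $\Delta=\infty$, the agent never leaves. She is then available at $t$ with probability at least $1-c=c$, as required.

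Now let $\Delta$ be finite, and put $H_j(t)=\mathbb E(N_t-j)^+/c$. We add the following statement to the induction:

$$
H_j(t)\le h_j(\rho_t)\qquad(0\le j\le k). \tag{10}
$$

**Proof of (10) at time $t$.** The case $t=1$ is trivial, and the case $j=0$ follows from (9). So let $s=t-1\ge1$ and $1\le j\le k$. Put

$$\tau=\rho_t-\rho_s=\sum_{e\in E_u}x_{e,s}(1-q_e).$$

By (4), $0\le\tau\le\sum_vp_{v,s}\le1$.

An agent with $N_s<j$ has not left, so she is available or busy. By (9),

$$
\sum_{i<j}a_{s,i}\ge1-\Pr[N_s\ge j]-c .
$$

Also, $\Pr[N_s\ge j]=c\,(H_{j-1}(s)-H_j(s))$. Substituting into (8) at time $s$ and using $1-2c=c\theta$ gives

$$
\Pr[\text{ready at }s,\ N_s\ge j]\le c\,\bigl(H_{j-1}(s)-H_j(s)-\theta\bigr)^+ .
$$

The quantity $(N-j)^+$ increases at time $s$, by one, exactly when the agent is ready, has $N_s\ge j$, and receives a proposal that she rejects. Therefore

$$
\begin{aligned}
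H_j(t)&=H_j(s)+\frac\tau c\Pr[\text{ready at }s,\ N_s\ge j]\\
&\le F_\tau\bigl(H_{j-1}(s),H_j(s)\bigr)\\
&\le F_\tau\bigl(h_{j-1}(\rho_s),h_j(\rho_s)\bigr)\le h_j(\rho_t).
\end{aligned}
$$

The last line uses the induction hypothesis, the monotonicity of $F_\tau$, and (7).

**Availability at time $t$.** Since $N_t\le k+1$, the variable $(N_t-k)^+$ is the indicator that the agent has left. The function $h_k$ is nondecreasing and $1$-Lipschitz, with $h_k(k)=\theta$. So (10) gives

$$
\Pr[\text{left before }t]=cH_k(t)\le c\bigl(\theta+(\rho_t-k)^+\bigr).
$$

Constraints (2) and (3) imply $\ell_t+(\rho_t-k)^+\le1$. Hence

$$
\Pr[\text{available at }t]\ge1-c\ell_t-c\theta-c(\rho_t-k)^+\ge1-c-c\theta=c .
$$

This completes the induction. ∎

By Lemma 6 and (∗), the algorithm earns at least

$$
\sum_uc_{\Delta_u}\sum_t\sum_{e\in E_u}q_ew_ex_{e,t}\ \ge\ \bigl(\min_uc_{\Delta_u}\bigr)\,\mathrm{LP}.
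$$

This proves the first assertion of Theorem 1. The algorithm itself never needs to compute $c_\Delta$.

## 5. The constants

This section proves parts 1 and 2 of Theorem 1.

### 5.1 A comparison lemma

For $a>0$, let

$$
\psi_a(z)=\begin{cases}0,&z\le0,\\ az^2,&0\le z\le\frac1{2a},\\ z-\frac1{4a},&z\ge\frac1{2a}.\end{cases}
$$

Its derivative takes values in $[0,1]$ and is $2a$-Lipschitz. Moreover, $z-\frac1{4a}\le\psi_a(z)\le a(z^+)^2$.

**Lemma 7.** Let $\theta=a+\varepsilon$ with $a>0$ and $\varepsilon\ge0$. Let $j\ge1$ and $\beta\in\mathbb R$. If $h_{j-1}(r)\le\psi_a(r+\beta)$ for all $r\ge0$, then $h_j(r)\le\psi_a(r+\beta-1-\varepsilon)$ for all $r\ge0$.

*Proof.* The two bounds on the derivative give

$$
\psi_a(z+1+\varepsilon)\le\psi_a(z+1)+\varepsilon\le\psi_a(z)+\psi_a'(z)+a+\varepsilon .
$$

Put $g(r)=\psi_a(r+\beta-1-\varepsilon)$. On $[0,\infty)$ we then have $g+g'\ge h_{j-1}-\theta$ and $g+g'\ge0$. By (5), $g+g'\ge h_j+h_j'$. So $\mathrm e^r(g(r)-h_j(r))$ is nondecreasing on $[0,\infty)$, and it is nonnegative at $r=0$. ∎

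### 5.2 Large budgets

We have $h_0(r)\le\psi_a(r+\frac1{4a})$. Applying Lemma 7 $k$ times gives

$$
h_k(k)\le a\left(\Bigl(\frac1{4a}-k\varepsilon\Bigr)^+\right)^2\qquad\text{for }\theta=a+\varepsilon. \tag{11}
$$

With $a=1/4$ and $\varepsilon=0$, (6) and (11) give $\theta_\Delta\le1/4$. Thus $c_\Delta\ge4/9$ for every $\Delta$, with no numerical computation.

Next take $\theta=1/(\sqrt{k+2}+\sqrt2)$ and $a=\varepsilon=\theta/2$. Then $1-k\theta^2=2\sqrt2\,\theta$, so the right side of (11) equals $(1-k\theta^2)^2/(8\theta)=\theta$. By (6),

$$
\theta_\Delta\le\frac1{\sqrt{\Delta+1}+\sqrt2}. \tag{12}
$$

For a lower bound, let $P_r$ be a Poisson variable with mean $r\ge0$, and put $g_j(r)=\mathbb E(P_r-j)^+-\theta r$. Then $g_0\le h_0$. For $j\ge1$, we have $g_j(0)=0$ and

$$
g_j'(r)=\Pr[P_r\ge j]-\theta=g_{j-1}(r)-g_j(r)-\theta .
$$

By (5), $(h_j-g_j)'+(h_j-g_j)\ge h_{j-1}-g_{j-1}$. Induction on $j$ gives $h_j\ge g_j$ on $[0,\infty)$. Take $\theta=\theta_\Delta$ and $j=r=k\ge1$. Stirling's formula then yields

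$$
\theta_\Delta\ge\frac{\mathbb E(P_k-k)^+}{k+1}=\frac k{k+1}\cdot\frac{\mathrm e^{-k}k^k}{k!}=\frac{1-o(1)}{\sqrt{2\pi k}} . \tag{13}
$$

Since $1/2-c_\Delta=\theta_\Delta/(4+2\theta_\Delta)$, inequalities (12) and (13) prove part 2 of Theorem 1.

### 5.3 The worst budget is three

Let $\varphi(y)=y-1+\mathrm e^{-y}$. Integrating (1) gives $h_1(r)=\varphi((r-\theta)^+)$.

**Budget 1.** Since $h_0(0)=0$, we have $\theta_1=0$ and $c_1=1/2$.

**Budget 2.** For $\theta\le1$, we have $h_1(1)-\theta=\mathrm e^{\theta-1}-2\theta$. This is positive at $0.2319$ and negative at $0.2320$. So $0.2319<\theta_2<0.2320$, and $c_2=0.4480\ldots$

**Budget 3.** Write $\theta=\varphi(\sigma)$ with $\sigma\ge0$. If $\sigma\le2-\theta$, then

$$
h_2(2)=\int_\sigma^{2-\theta}\mathrm e^{y-(2-\theta)}\bigl(\varphi(y)-\theta\bigr)\,dy
=\mathrm e^{\theta-2}\bigl(\mathrm e^\sigma+3-\theta-\sigma\bigr)-2\theta .
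$$

Two evaluations, rounded to the digits shown, locate the root.

| $\sigma$ | $\theta=\varphi(\sigma)$ | $\mathrm e^{\theta-2}$ | $\mathrm e^\sigma+3-\theta-\sigma$ | $h_2(2)-\theta$ |
|---|---|---|---|---|
| $0.7796$ | $0.238189$ | $0.171734$ | $4.16281$ | $+0.00033$ |
| $0.7800$ | $0.238406$ | $0.171771$ | $4.16307$ | $-0.00012$ |

Hence $0.23818<\theta_3<0.23841$, and $0.4467<c_3<0.4468$.

**Budgets at least 4.** Take $a=0.2$, $\varepsilon=0.038$ and $\theta=0.238$. We first show that

$$
d(y):=\psi_{0.2}(y+0.404)-\varphi(y)>0\qquad(y\ge0).
$$

On $[0,2.096]$ we have $d(y)=0.2(y+0.404)^2-\varphi(y)$, so $d''(y)=0.4-\mathrm e^{-y}$. Consider three ranges.

* On $[\ln2.5,\,2.096]$, the function $d$ is convex. From $\mathrm e^{-1.58}=0.20597\ldots$ we get $d(1.58)>0.0012$ and $|d'(1.58)|<0.0005$. Every point of the interval is within distance $1$ of $1.58$, so the tangent bound gives $d>0$.
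* On $[0,\ln2.5]$, the function $d$ is concave and positive at both endpoints.
* On $[2.096,\infty)$, we have $d'(y)=\mathrm e^{-y}>0$.

It follows that $h_1(r)\le\psi_{0.2}(r+0.166)$ for all $r\ge0$. For $k\ge3$, applying Lemma 7 $k-1$ times gives

$$
h_k(k)\le\psi_{0.2}\bigl(1.166-0.038(k-1)\bigr)\le\psi_{0.2}(1.09)=0.23762<\theta .
$$

So $\theta_\Delta\le0.238<\theta_3$ for every finite $\Delta\ge4$. This completes the proof of Theorem 1. ∎

## 6. Tightness for the linear program

All remaining instances have one agent, and each time step has its own task type. We use two kinds of task.

* A *safe task* of value $w$ has acceptance probability $1$, profit $w$ and a deterministic duration.
* A *strike* of value $w$ has acceptance probability $\zeta>0$, profit $w/\zeta$ and duration $1$.

In both cases, the value is the expected profit of an assignment. We calculate in the limit $\zeta\to0$, in which an assigned strike pays $w$ and surely causes a rejection.

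This limit is legitimate. A fixed instance has finitely many deterministic policies, online or offline. The expected profit of each is $\sum_t(\text{value at }t)\Pr[\text{assign at }t]$, which is a polynomial in $\zeta$. Hence both the optimal online profit and $\mathrm{OPT}$ are continuous at $\zeta=0$.

**Proof of Theorem 2.** For $\Delta\in\{1,\infty\}$, use the classical example. A safe task of value $1$ and duration $2$ arrives surely. It is followed, with probability $\varepsilon$, by a safe task of value $1/\varepsilon$. Online algorithms earn at most $1$, while $\mathrm{LP}\ge\mathrm{OPT}=2-\varepsilon$.

Now let $2\le\Delta<\infty$. By (13), $\theta_\Delta>0$. Choose $0<\eta<\theta<\theta_\Delta$ such that

$$
c:=\frac1{2+\theta-\eta}<c_\Delta+\delta .
$$

Then

$$
1-c(1-\eta)-c=c\theta. \tag{14}
$$

For an integer $n\ge k$, put $\tau=k/n$ and define

$$
Y_0(i)=i\tau,\qquad Y_j(0)=0,\qquad Y_j(i+1)=F_\tau\bigl(Y_{j-1}(i),Y_j(i)\bigr)\quad(1\le j\le k).
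$$

This is Euler's method for the globally Lipschitz system (5). Hence $Y_k(n)\to h_k(k)$ as $n\to\infty$. By (6), $h_k(k)>\theta$, so we can fix $n$ with $Y_k(n)>\theta$.

Take $T=n+2$, with the following tasks and vector $x$. The task values are chosen later.

| Time $t$ | Task | Arrival probability | $x_t$ |
|---|---|---|---|
| $1$ | safe, duration $T$ | $1$ | $1-\eta$ |
| $2,\dots,n+1$ | strike | $\tau$ | $\tau$ |
| $T$ | safe, duration $1$ | $\eta$ | $\eta$ |

For $\zeta\le\eta$, the vector $x$ is feasible. Indeed, $\ell_t=1-\eta$ for all $t\ge2$, which gives (2). The strikes have total mass $k$, which gives (3).

*Claim.* In the limit instance, no randomized online policy assigns with probability at least $cx_t$ at every time $t$.

Suppose some policy does. Call the agent *ready* at $t$ if the policy would assign her should the task arrive. This event depends only on the past and on the policy's random bits, so it is independent of the arrival at $t$. Thus $\Pr[\text{ready at }t]\ge c$ for every $t\ge2$.

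Let $B$ be the event that the first task is assigned, so $\Pr[B]\ge c(1-\eta)$. On $B$, the agent is never again ready and never rejects. Let $N_t$ count the rejections before $t$. For $t\ge2$ and $1\le j\le k$, the events

$$
B,\qquad\{N_t\ge j\},\qquad\{\text{ready at }t,\ N_t<j\}
$$

are disjoint. Using (14), we get

$$
\Pr[\text{ready at }t,\ N_t\ge j]\ge c-\bigl(1-c(1-\eta)-\Pr[N_t\ge j]\bigr)=\Pr[N_t\ge j]-c\theta .
$$

The left side is also nonnegative. So, with $H_j(t)=\mathbb E(N_t-j)^+/c$, for $2\le t\le n+1$ we have

$$
H_0(t+1)\ge H_0(t)+\tau,\qquad H_j(t+1)\ge F_\tau\bigl(H_{j-1}(t),H_j(t)\bigr).
$$

Monotonicity of $F_\tau$ gives $H_j(i+2)\ge Y_j(i)$ for $0\le i\le n$. Hence the agent leaves before time $T$ with probability $cH_k(T)>c\theta$. This event is disjoint from $B$. By (14), she is available at $T$ with probability less than $c$. This contradiction proves the claim.

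For a policy $\pi$, put $z_t(\pi)=\Pr_\pi[\text{assign at }t]/x_t$. Randomized policies are mixtures of finitely many deterministic ones, so the claim and compactness give $\max_\pi\min_tz_t(\pi)<c$. By the minimax theorem, there is a probability vector $\lambda$ with

$$\max_\pi\sum_t\lambda_tz_t(\pi)<c.$$

Give task $t$ the value $\lambda_t/x_t$. Then $x$ has objective value $1$, while the optimal online profit is less than $c$. Both statements remain true for sufficiently small $\zeta>0$. ∎

**Remark.** Constraint (3) is needed at intermediate times. Take $\Delta=1$ and $T=4$. A strike of value $1$ arrives surely at time $1$. A safe task of value $1$ and duration $2$ arrives surely at time $2$. A safe task of value $1/\varepsilon$ and duration $1$ arrives with probability $\varepsilon$ at time $3$.

As $\zeta\to0$, the optimal online profit tends to $1$. If (3) is imposed only at $t=T$, then $x=(1,1-\varepsilon,\varepsilon)$ is feasible and has value $3-\varepsilon$. So no guarantee above $1/3$ holds against that weaker program.

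## 7. One half is impossible

We now prove Theorem 3, in which the comparison is with $\mathrm{OPT}$ itself. Let $k=\Delta-1\ge1$. Given parameters $\eta_i,y_i\in(0,1)$, define

$$
L_1=1,\qquad s_i=\frac{L_i}{\eta_i},\qquad L_{i+1}=\frac{s_i}{y_i}\qquad(1\le i\le k).
$$

The instance has $3k+3$ time steps, in the order

$$
A_0,\quad(B_1,B_1',A_1),\quad\dots,\quad(B_k,B_k',A_k),\quad(D,D').
$$

We call the groups in parentheses blocks $1,\dots,k+1$. The tasks are as follows, where $1\le i\le k$.

| Task | Kind | Arrival probability | Value |
|---|---|---|---|
| $A_0$ | strike | $1$ | $1$ |
| $B_i$ | safe, duration $3$ | $1$ | $(1-\eta_i)s_i$ |
| $B_i'$ | safe, duration $2$ | $1-\eta_i$ | $s_i$ |
| $A_i$ | strike | $y_i$ | $L_{i+1}$ |
| $D$ | safe, duration $2$ | $1$ | $L_{k+1}$ |
| $D'$ | safe, duration $1$ | $\varepsilon$ | $L_{k+1}/\varepsilon$ |

At most one task can be assigned in each block, and the agent is never busy at the start of a block. As before, we calculate at $\zeta=0$. For $1\le i\le k+1$, put

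$$W_i=L_{k+1}+\sum_{m=i}^ks_m .$$

**Lemma 8.** The optimal online profit is $W_1$.

*Proof.* At the start of block $i$, the agent has some number $j\le i$ of rejections. We show by backward induction that the optimal remaining profit is

$$
W_i\ \text{ if }j<i,\qquad\qquad W_i-L_i\ \text{ if }j=i .
$$

First let $i=k+1$. If $j=i=\Delta$, the agent has left, and the profit is $0=W_{k+1}-L_{k+1}$. Otherwise, taking $D$ and waiting for $D'$ both give $L_{k+1}=W_{k+1}$.

Now let $i\le k$. If $A_i$ is not assigned, the agent enters the next block with at most $i$ rejections, so the continuation is worth $W_{i+1}$. We measure gains relative to that amount.

* Suppose $j<i$. Assigning $A_i$ does not lower the continuation, so waiting for it gains $y_iL_{i+1}=s_i$ in expectation. Neither $B_i$ nor $B_i'$ pays more than $s_i$. The optimum is $W_{i+1}+s_i=W_i$.
* Suppose $j=i$. Assigning $A_i$ pays $L_{i+1}$ and lowers the continuation by $L_{i+1}$, so it gains nothing. Taking $B_i$ and waiting for $B_i'$ both gain $(1-\eta_i)s_i=s_i-L_i$. The optimum is $W_i-L_i$.

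Finally, skipping $A_0$ gives $W_1$, and assigning it gives $1+W_1-L_1=W_1$. ∎

**Lemma 9.** We have

$$
\liminf_{\varepsilon\to0}\mathrm{OPT}\ \ge\ 2W_1+(1-y_1)-\sum_{i=1}^ks_i\Bigl(1-(1-y_i)(1-\eta_i^2)\Bigr). \tag{15}
$$

*Proof.* Consider the following offline policy. If $D'$ arrives, assign only $D'$. This case contributes $L_{k+1}$ to the expected profit. If $D'$ does not arrive, proceed as follows.

* Assign $A_0$ if and only if $A_1$ does not arrive.
* In block $i\le k$, assign $A_i$ if it arrives. Failing that, assign $B_i'$ if it arrives. If neither arrives, assign $B_i$.
* Assign $D$.

At most $k$ strikes are assigned, so the agent never leaves and the policy is feasible.

Conditional on $D'$ not arriving, $A_0$ contributes $1-y_1$ and $D$ contributes $L_{k+1}$. Block $i\le k$ contributes

$$
y_iL_{i+1}+(1-y_i)\bigl((1-\eta_i)s_i+\eta_i(1-\eta_i)s_i\bigr)=s_i+(1-y_i)(1-\eta_i^2)s_i .
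$$

Summing these contributions and letting $\varepsilon\to0$ gives (15). ∎

**Proof of Theorem 3.** For general $k$, choose recursively $\eta_i=1/(4kL_i)$ and $y_i=\eta_i^2$. Every $L_i$ is at least $1$, so $\eta_i\le1/4$ and $y_1\le1/16$. The $i$-th term of the sum in (15) is at most

$$2\eta_i^2s_i=2\eta_iL_i=\frac1{2k}.$$

The right side of (15) is therefore at least $2W_1+\frac{15}{16}-\frac12>2W_1$. Choose $\varepsilon$ small, and then $\zeta>0$ small. By Lemma 8 and continuity, the optimal online profit is strictly less than $\mathrm{OPT}/2$.

For $\Delta=2$, choose instead $\eta_1=1/2$ and $y_1=1/10$. Then $s_1=2$, $L_2=20$ and $W_1=22$. The right side of (15) equals

$$
44+\frac9{10}-2\Bigl(1-\frac9{10}\cdot\frac34\Bigr)=\frac{177}4 .
$$

Letting $\zeta\to0$ and then $\varepsilon\to0$ bounds every competitive ratio by $22/(177/4)=88/177$. ∎

## 8. What remains open

For arbitrary budgets, the optimal competitive ratio was known to lie in $[1/3,\,1/2]$. It now lies in $[0.4467,\,0.4972]$. The optimal guarantee relative to the linear program (2)–(4) is exactly $c_3$.

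We have not determined the exact ratio against $\mathrm{OPT}$. By Theorem 2, any improvement on $c_\Delta$ must use a tighter upper bound on $\mathrm{OPT}$ than this program.
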